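\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\newtheorem*{claim*}{Claim}
\newtheorem{question}{Question}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title[Half-integral Erd\H{o}s-P\'osa for abelian and linear groups]{A half-integral Erd\H{o}s-P\'osa theorem for cycles in graphs with directed labellings by abelian and linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
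Reed proved that a graph with no small vertex set meeting all odd cycles has many odd cycles which use each vertex at most twice. Gollin, Hendrey, Kawarabayashi, Kwon, and Oum extended this to undirected labellings by several abelian groups. They asked whether the same holds for directed labellings, in which reversing an edge inverts its label. We give a positive answer for all abelian groups and for all linear groups of bounded degree. In particular, a conjecture of Huynh, Joos, and Wollan holds for these groups.

More generally, label the edges of a graph by invertible $d\times d$ matrices over any field, and let $p$ be a polynomial in the entries of such a matrix. We show that the cycles on whose values $p$ does not vanish have the half-integral Erd\H{o}s-P\'osa property, with a bound depending only on $d$ and the degree of $p$. The proof combines the graph minor structure theorem with Hilbert's basis theorem.
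\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Erd\H{o}s and P\'osa~\cite{EP}, a graph with few disjoint cycles has a small \emph{hitting set} for its cycles, that is, a small set of vertices meeting all of them. An example of Lov\'asz and Schrijver (see~\cite{Thomassen}) shows that odd cycles behave differently. Reed~\cite{Reed} restored the duality for odd cycles by passing to \emph{half-integral packings}, which are sets of cycles using each vertex at most twice.

Many other constraints on cycles can be expressed by labelling edges with group elements, and there are two ways of doing so. In an \emph{undirected} labelling the group is abelian, and the value of a cycle is the sum of its labels. In a \emph{directed $\Gamma$-labelling} the group $\Gamma$ is arbitrary, the two orientations of an edge receive mutually inverse labels, and the \emph{value} of a walk is the product of its labels in order. Directed labellings are the ones that record homology, homotopy and monodromy. A \emph{traversal} of a cycle is a closed walk going once around it, from any vertex and in either direction.

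The undirected case is now well understood. Gollin, Hendrey, Kawarabayashi, Kwon, and Oum~\cite{GHKKO} proved a half-integral duality for cycles avoiding boundedly many values in each of boundedly many undirected labellings. The obstructions to integral duality were determined in~\cite{GHKOY}, and Kwon and Yoo~\cite{KY} treated $A$-paths over finite abelian groups.

Less is known about directed labellings. Huynh, Joos, and Wollan~\cite{HJW} proved a half-integral duality for cycles with non-identity value in each of two labellings, and conjectured it for any fixed number of labellings. Gollin et al.~\cite[Question~2]{GHKKO} asked for the stronger statement in which boundedly many values are forbidden in each labelling. Their theorem settles this for groups of exponent two, where the two kinds of labelling coincide. For paths between two vertex sets, Chekan et al.~\cite{Chekan} handled one finite group with one forbidden value. To our knowledge, the question and the conjecture were open even for three labellings by $\mathbb Z$.

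We answer the question for abelian and linear groups. We write $[m]$ for $\{1,\dots,m\}$.

\begin{theorem}\label{thm:groups}
For all positive integers $m$, $\omega$ and $d$ there is a function $f\colon\mathbb N\to\mathbb N$ for which the following holds. Let $K$ be a field and $G$ a graph. For $i\in[m]$, let $\Gamma_i$ be an abelian group or a subgroup of $\GL_d(K)$, let $\gamma_i$ be a directed $\Gamma_i$-labelling of $G$, and let $\Omega_i$ be a set of at most $\omega$ elements of $\Gamma_i$. Let $\cO$ consist of the cycles with a traversal $P$ such that $\gamma_i(P)\notin\Omega_i$ for all $i\in[m]$. Then, for every $k$, the family $\cO$ contains a half-integral packing of $k$ cycles or has a hitting set of size at most $f(k)$.
\end{theorem}

Taking $\Omega_i=\{1\}$ gives the conjecture of Huynh, Joos, and Wollan for these groups. They include every fixed finite, polycyclic, free or surface group. For matrix groups we can forbid a whole hypersurface instead of a finite set.

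\begin{theorem}\label{thm:poly}
For all positive integers $m$, $\omega$, $d$ and $D$ there is a function $f\colon\mathbb N\to\mathbb N$ for which the following holds. Let $K$ be a field, let $\gamma_0$ be a directed $\GL_d(K)$-labelling of a graph $G$, and let $p$ be a polynomial over $K$ of degree at most $D$ in the $d^2$ matrix entries. For $i\in[m]$, let $\gamma_i$ be a directed labelling of $G$ by an abelian group, and let $\Omega_i$ be a set of at most $\omega$ elements of that group. Let $\cO$ consist of the cycles with a traversal $P$ such that
\[
p(\gamma_0(P))\neq0\qquad\text{and}\qquad\gamma_i(P)\notin\Omega_i\ \text{ for all }i\in[m].
\]
Then, for every $k$, the family $\cO$ contains a half-integral packing of $k$ cycles or has a hitting set of size at most $f(k)$.
\end{theorem}

Both results follow from Theorem~\ref{thm:main}, which assumes only two finiteness conditions on the constraint. We illustrate them with embedded graphs. The first corollary was known for the zero class~\cite{HJW}, and with coefficients in $\mathbb Z_2$ for a fixed surface~\cite{GHKKO}. In both corollaries the bound depends on $\omega$ but not on the surface.

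\begin{corollary}\label{cor:homology}
Let $G$ be embedded in a compact surface $\Sigma$, and let $\Omega$ be a set of at most $\omega$ classes in $H_1(\Sigma;\mathbb Z)$. The cycles with an orientation whose class is not in $\Omega$ contain a half-integral packing of $k$ cycles or have a hitting set of size at most $f_\omega(k)$.
\end{corollary}

\begin{corollary}\label{cor:length}
Let $G$ be embedded in a closed orientable hyperbolic surface, and let $L$ be a set of at most $\omega$ non-negative reals. For a cycle $C$, let $\ell(C)$ be the infimum of the lengths of the curves freely homotopic to $C$. The cycles with $\ell(C)\notin L$ contain a half-integral packing of $k$ cycles or have a hitting set of size at most $f_\omega(k)$.
\end{corollary}

Gollin et al.~\cite{GHKKO} also asked whether high connectivity yields an integral duality for directed labellings. One part of our proof shows that it does, for arbitrary groups, when the forbidden sets are closed under conjugation.

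\begin{theorem}\label{thm:connected}
For all positive integers $m$ and $\omega$ there is a function $g\colon\mathbb N\to\mathbb N$ for which the following holds. For $i\in[m]$, let $\gamma_i$ be a directed labelling of a $g(k)$-connected graph by any group, and let $\Omega_i$ be a set of at most $\omega$ elements of that group which is closed under conjugation. Let $\cO$ consist of the cycles with a traversal $P$ such that $\gamma_i(P)\notin\Omega_i$ for all $i\in[m]$. Then $\cO$ contains $k$ disjoint cycles or has a hitting set of size at most $g(k)$.
\end{theorem}

The method of~\cite{GHKKO} finds paths which generate a subgroup and combines them into cycles with any desired value in it. This is impossible for directed labellings. Label a large toroidal grid by homology with coefficients in $\mathbb Z_4$. Its closed walks take all sixteen values, but no cycle has value $(2,0)$, because a simple closed curve on the torus has a trivial or primitive class. So the attainable values depend on the topology of the graph, and the only cycles with an allowed value might wind around a surface so often that they cannot be packed. We use Hilbert's basis theorem to bound this winding.

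That use of the basis theorem comes from the theory of equations over groups~\cite{Guba,BMR,GH}. Near-embeddings were used to prove half-integral duality for topological minors by Liu~\cite{Liu}. For finite abelian groups, Huynh~\cite{Huynh} solves the linkage problem by adjusting paths across faces that occur in many separate places, using~\cite{PPTW}; see also Liu and Yoo~\cite{LY} for undirected labellings. Section~\ref{sec:flat} does a similar job for infinite and non-abelian groups. Other sources are credited where they are used.

Section~\ref{sec:prelim} collects preliminaries. In Section~\ref{sec:discussion} we state the general theorem, deduce its consequences and outline its proof. Section~\ref{sec:closed} contains the algebra, and Section~\ref{sec:clique} deals with complete minors. In Sections~\ref{sec:skeleton}--\ref{sec:vortices} we determine the structure of a counterexample, and in Section~\ref{sec:main} we find the packing. Section~\ref{sec:conclusion} lists open problems.

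\section{Preliminaries}\label{sec:prelim}

Graphs are finite and loopless, but may have parallel edges. \emph{Disjoint} means vertex-disjoint. From now on all labellings are directed.

\subsection{Group-labelled graphs}
To \emph{shift} at a vertex $v$ by $g$ is to multiply the labels of the edges leaving $v$ by $g$ on the left, and to change the reverse labels accordingly. This replaces the value of each closed walk by a conjugate. The \emph{holonomy group} of a connected labelled graph at $v$ consists of the values of the closed walks starting at $v$. Up to conjugation it depends neither on $v$ nor on shifting. If we shift the labels of a spanning tree to $1$, then all labels lie in the holonomy group.

\begin{lemma}\label{lem:st}
Let $s\neq t$ be vertices of a $2$-connected labelled graph $H$. The holonomy group at $s$ is generated by the elements $\gamma(P)\gamma(P')^{-1}$, where $P$ and $P'$ are paths from $s$ to $t$.
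\end{lemma}

\begin{proof}
Let $\Gamma'$ be the group generated by these elements. Order $V(H)$ so that $s$ is first, $t$ is last, and every other vertex has an earlier and a later neighbour~\cite{LEC}. Two increasing paths from $s$ to a vertex $v$ can be continued to $t$ along a common increasing path. Their values therefore lie in one coset $\Gamma'g_v$, where $g_s=1$. It follows that $\Gamma'g_u\gamma(uv)=\Gamma'g_v$ for every edge $uv$. Hence closed walks at $s$ have values in $\Gamma'$.
\end{proof}

Suppose that $\Gamma$ acts on the right on a set of \emph{potentials}, and that each vertex in a set $A$ of \emph{terminals} is given a potential. An \emph{$A$-path} is a non-trivial path which meets $A$ exactly in its ends. It is \emph{bad} if its value does not map the potential of its first vertex to that of its last. The next theorem follows from the min-max theorem of Pap~\cite{Pap}, which extends~\cite{CGGGLS}, together with Gallai's theorem on $A$-paths; see~\cite[Section~3]{MMW} for the deduction.

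\begin{theorem}[Pap]\label{thm:pap}
There are $\kappa$ disjoint bad paths, or at most $2\kappa-2$ vertices meet all bad paths.
\end{theorem}

Suppose that a path joins a third terminal to an internal vertex $x$ of a bad path $Q$, and otherwise avoids $Q$ and the terminals. Comparing the three potentials at $x$ shows that one of the two new $A$-paths is bad. We call this \emph{rerouting} $Q$. It gives the following version of~\cite[Lemma~27]{HJW} and~\cite[Lemma~6.2]{GHKKO}.

\begin{lemma}\label{lem:separate}
Let $\cP$ be a set of disjoint paths, each containing a terminal. If there are $\kappa$ disjoint bad paths, then there are $\kappa$ disjoint bad paths which together meet at most $2\kappa$ members of $\cP$.
\end{lemma}

\begin{proof}
Choose the bad paths with as few edges outside $\bigcup\cP$ as possible. Suppose that some $P\in\cP$ meets them but contains none of their ends. Reroute one of them along a shortest subpath of $P$ from a terminal to the bad paths. The discarded segment leaves $P$, so it has an edge outside $\bigcup\cP$. This contradicts our choice.
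\end{proof}

\subsection{Walls and decompositions}
We use walls, with their rows and columns, and tangles as in~\cite[Section~2]{GHKKO}. The \emph{branch vertices} of a wall are its vertices of degree three, and its \emph{bricks} are its natural bounded faces. Every tangle of sufficiently large order dominates a large wall~\cite[(2.3)]{RST}.

A \emph{decomposition} of $G$ in a closed surface $\Sigma$ consists of a drawing of $G$ with crossings and a set of closed discs with disjoint interiors. The discs meet each other, and their boundaries meet the drawing, only in vertices, and every edge lies in the interior of a disc. The vertices in the interior of no disc are the \emph{nodes}. The subgraph drawn in a disc is a \emph{cell} if the disc contains at most three nodes, and a \emph{vortex} otherwise. A vortex with nodes $w_1,\dots,w_n$ in this order has \emph{adhesion at most $\mu$} if it has a path-decomposition $(X_1,\dots,X_n)$ with $w_i\in X_i$ and $\abs{X_i\cap X_{i+1}}\le\mu$ for all $i$.

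We use the structure theorem of Robertson and Seymour~\cite{GM16} in the form given by Kawarabayashi, Thomas, and Wollan~\cite[Theorem~1.4]{KTW}. They bound the depth of the vortices, which bounds the adhesion by~\cite[(8.1)]{GM9}.

\begin{theorem}\label{thm:structure}
For every $p$ there is $\mu$ such that, for every $r$ and every sufficiently large wall $W$ in a graph $G$, one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $G$ has a $K_p$ minor each of whose branch sets meets at least $p$ rows of $W$.
\item After deleting at most $\mu$ vertices, $G$ has a decomposition in a surface of Euler genus at most $\mu$, with at most $\mu$ vortices, each of adhesion at most $\mu$, in which a subwall of $W$ of order $r$ is flat.
\end{enumerate}
\end{theorem}

Of flatness we use only that the subwall is drawn in a disc containing no vortex, and that no cell contains most of its branch vertices.

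\subsection{Bounded and unbounded quantities}\label{sec:ultra}
We shall argue from a sequence of counterexamples, using an ultrafilter to avoid long chains of constants. Fix a non-principal ultrafilter on $\mathbb N$. From Section~\ref{sec:closed} on, a graph, group, set or integer is a sequence of such objects, one for each counterexample. A statement about them is meant to hold for \emph{almost all} indices, that is, on a member of the ultrafilter. An integer is \emph{bounded} if it is almost always equal to one constant, and \emph{unbounded} otherwise. A set is bounded or unbounded according to its size.

Theorems about finite graphs apply term by term. We also use three standard facts.
\begin{itemize}
\item If an unbounded set is split into boundedly many parts, then one part is unbounded.
\item Given boundedly many unbounded integers, there is an unbounded integer which is as much smaller than all of them as we wish.
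\item (\emph{Overspill}.) If a statement which does not itself mention boundedness holds for every bounded $n$, then it holds for some unbounded $n$.
\end{itemize}

\section{Discussion}\label{sec:discussion}

\subsection{Noetherian constraints}
A \emph{constraint} is a pair $(\Gamma,\Lambda)$ of a group and a subset which is closed under conjugation. A cycle in a $\Gamma$-labelled graph is \emph{allowed} if it has a traversal with value in $\Lambda$. A subset of $\Gamma^r$ is \emph{basic} if, for some $a_0,\dots,a_r\in\Gamma$, it equals
\[
\{(x_1,\dots,x_r)\colon a_0x_1a_1x_2\cdots x_ra_r\notin\Lambda\}.
\]
It is \emph{closed} if it is empty or an intersection of basic sets. A class of constraints is \emph{Noetherian} if it satisfies the following two conditions.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} For each $r$, the lengths of strictly increasing chains of closed subsets of $\Gamma^r$ have a bound valid for the whole class.
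\item\label{N2} Every set $\cW$ of group words in $n$ variables has a finite subset $\cW_0$ such that, for every $(\Gamma,\Lambda)$ in the class and every $g\in\Gamma^n$, if $w(g)\in\Lambda$ for some $w\in\cW$, then $w(g)\in\Lambda$ for some $w\in\cW_0$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every Noetherian class there is a function $f\colon\mathbb N\to\mathbb N$ such that, for every constraint $(\Gamma,\Lambda)$ in the class and every $k$, each $\Gamma$-labelled graph has a half-integral packing of $k$ allowed cycles or a hitting set of size at most $f(k)$ for its allowed cycles.
\end{theorem}

\begin{lemma}\label{lem:examples}
The following classes of constraints $(\Gamma,\Lambda)$ are Noetherian.
\begin{enumerate}[label=(\alph*)]
\item\label{ex:linear} For fixed $d$ and $D$, those in which $\Gamma\le\GL_d(K)$ for some field $K$, and $\Lambda=\{g\in\Gamma\colon p(g)\neq0\}$ for some polynomial $p$ of degree at most $D$.
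\item\label{ex:abelian} Those in which $\Gamma$ is abelian and $\Lambda$ omits exactly one element.
\item\label{ex:product} The products $(\Gamma_1\times\Gamma_2,\Lambda_1\times\Lambda_2)$ of members of two Noetherian classes.
\end{enumerate}
Moreover, products preserve~\ref{N1} for each single value of $r$.
\end{lemma}

\begin{proof}
Condition~\ref{N1} is equivalent to a bound on the length of a sequence of points $x_i$ and basic sets $B_i$ with $x_i\notin B_i$, and $x_i\in B_j$ for $i<j$. Condition~\ref{N2} fails exactly when there is an infinite sequence of words $w_i$, constraints $(\Gamma_i,\Lambda_i)$ and points $g_i\in\Gamma_i^n$ with $w_i(g_i)\in\Lambda_i$, and $w_j(g_i)\notin\Lambda_i$ for $j<i$. For a product, colour each pair of indices by a coordinate in which the relevant value is not allowed. Ramsey's theorem gives~\ref{ex:product} and the last assertion.

In~\ref{ex:linear}, the polynomials defining the sets $B_i$ are linearly independent, and they have degree at most $rD$ in $rd^2$ variables. This gives~\ref{N1}. For~\ref{N2}, treat the coefficients of $p$ and the entries of $n$ matrices as indeterminates over $\mathbb Z$, and invert the $n$ determinants. The resulting ring is Noetherian by Hilbert's basis theorem. So the ideal generated by the elements $p(w)$ with $w\in\cW$ is generated by finitely many of them.

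In~\ref{ex:abelian}, two basic sets are equal or disjoint, which gives~\ref{N1}. For~\ref{N2}, regard words as vectors in $\mathbb Z^n$. The subgroup of $\mathbb Z^{n+1}$ generated by the vectors $(w,-1)$ with $w\in\cW$ is generated by finitely many of them.
\end{proof}

\subsection{Consequences of the general theorem}
The condition in Theorem~\ref{thm:poly} depends on the vertex at which a traversal starts. We remove this dependence by marking that vertex.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $\pi\colon\GL_d(K)\to\GL_e(K)$ be the direct sum of the tensor powers of orders $0,\dots,D$. There is a matrix $T$ with $p(g)=\tr(T\pi(g))$ for all $g$. Let $\Gamma_0$ be the group of invertible $e\times e$ matrices over $K[\varepsilon]/(\varepsilon^2)$, viewed as a subgroup of $\GL_{2e}(K)$. Let $\Lambda_0$ consist of the matrices whose trace has a non-zero coefficient of $\varepsilon$. Then $(\Gamma_0,\Lambda_0)$ is a constraint as in Lemma~\ref{lem:examples}\ref{ex:linear}.

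Label each oriented edge $uv$ by $\pi(\gamma_0(uv))$, and add a parallel \emph{marked} edge whose label from $u$ to $v$ is $(1+\varepsilon T)\pi(\gamma_0(uv))$. Marked edges inherit the abelian labels. We add one further labelling, by the free abelian group on $E(G)$, in which an edge and its copies receive the corresponding generator, and we forbid the value $0$. This ensures that allowed cycles of the new graph project to cycles of $G$.

Along a traversal, the coefficient of $\varepsilon$ in the trace has one term for each marked edge. Each term is $\pm p(\gamma_0(P))$ for a traversal $P$ of the projected cycle in the same direction. Hence allowed cycles project to members of $\cO$. Conversely, a traversal witnessing membership in $\cO$ becomes allowed when we replace its first edge by the marked copy. A half-integral packing of $2k$ cycles projects to at least $k$ distinct cycles. So Theorem~\ref{thm:main} and Lemma~\ref{lem:examples} give the result.
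\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Combine the linear labellings into one block-diagonal labelling with blocks $x_i$. Over the field $K(t)$, the linear form $\lambda(x)=\sum_{a,b\in[d]}t^{ad+b}x_{ab}$ vanishes on no non-zero matrix over $K$. Apply Theorem~\ref{thm:poly} with $p=\prod_i\prod_{c\in\Omega_i}\lambda(x_i-c)$.
\end{proof}

An embedded graph can be labelled by the fundamental group of the surface, by fixing a curve from the base point to each vertex. Passing to homology gives Corollary~\ref{cor:homology}. The fundamental group of an orientable hyperbolic surface embeds in $\operatorname{SO}(2,1)\le\GL_3(\mathbb R)$ so that the value of a cycle $C$ has trace $1+2\cosh\ell(C)$. This gives Corollary~\ref{cor:length}.

\subsection{Proof sketch}
In a counterexample, the allowed cycles point to a large wall. If this wall is tied to a large complete minor, then no topological obstruction arises, and Theorem~\ref{thm:pap} leads to disjoint allowed cycles. Otherwise the graph is drawn in a surface, apart from boundedly many vortices.

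We choose a wall in which every brick generates the same group $N$, up to closure, with $N$ as large as possible. By varying a path inside this wall we can multiply its value by a dense set of elements of $N$. We then show that, away from boundedly many places, the value of a curve modulo $N$ depends only on its homotopy class. The exceptional places are turned into further vortices.

By~\ref{N1}, the vortices can be cut into boundedly many stretches, each of which repeats a bounded alphabet many times. An allowed cycle is now described by a word in boundedly many variables. By~\ref{N2}, some word of bounded length also describes an allowed cycle. There is room to realise it $k$ times, and different copies meet only where they cross in the wall.

\section{Closed subgroups}\label{sec:closed}

We now adopt the conventions of Section~\ref{sec:ultra}. Let $(\Gamma,\Lambda)$ come from a class satisfying~\ref{N1}. In this section and the next, the case $r=1$ of~\ref{N1} suffices for all results.

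The \emph{closure} of $V\subseteq\Gamma^r$ is the smallest closed set containing $V$, and $V$ is \emph{dense} in its closure. The \emph{rank} of $V$ is the greatest length of a strictly increasing chain of closed sets ending in its closure. Ranks are bounded, nested closed sets of equal rank coincide, and every set has a bounded subset with the same closure. By definition of the closed sets,
\begin{equation}\label{eq:dense}
\text{if $a_0x_1a_1\cdots x_ra_r\in\Lambda$ for some $x$ in the closure of $V$, then this holds for some $x\in V$.}
\end{equation}

Left and right translations of $\Gamma$ preserve closed sets and ranks. The closure $N$ of a subgroup $N'$ is again a subgroup. Indeed, $N'N\subseteq N$, so $Nx\subseteq N$ for all $x\in N$, and $Nx=N$ because the ranks agree. The \emph{rank} of a connected labelled graph is the rank of its holonomy group.

\begin{lemma}\label{lem:switch}
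There is a bounded integer $r_0$ with the following property. Let $N$ be a closed subgroup, and let $T_1,\dots,T_{r_0}$ be non-empty subsets of $N$ such that each $T_jT_j^{-1}$ generates a dense subgroup of $N$. Then $T_1\cdots T_{r_0}$ is dense in $N$.
\end{lemma}

\begin{proof}
Let $V_j$ be the closure of $T_1\cdots T_j$. Since $V_jt\subseteq V_{j+1}$ for $t\in T_{j+1}$, the ranks of these sets do not decrease. If $r_0$ is large enough, then two consecutive sets $V_j$ and $V_{j+1}$ have equal rank, so $V_jt=V_{j+1}$ for all $t\in T_{j+1}$. Then $V_j$ is invariant under right multiplication by a dense subgroup of $N$. As $V_j$ is closed, it equals $N$, and so do all the later sets.
\end{proof}

\section{Complete minors}\label{sec:clique}

A \emph{model} in $G$ consists of unboundedly many disjoint trees and a set of edges between different trees, with at least one edge for every two trees. If $X$ is bounded, then the edges of the model between trees avoiding $X$ lie in one block of $G-X$. The model is \emph{central} if this block contains an allowed cycle for every bounded $X$. The proof of the next lemma follows the strategy of Geelen and Gerards~\cite{GG} for finite abelian groups. As in~\cite{MMW}, Theorem~\ref{thm:pap} handles subgroups that are not normal.

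\begin{lemma}\label{lem:clique}
If $G$ has a central model, then it has $k$ disjoint allowed cycles for every bounded $k$.
\end{lemma}

\begin{proof}
A model stays central if we discard trees, enlarge trees or add edges, as long as unboundedly many trees remain. A \emph{part} is the union of at least three trees and the edges of the model between them. Let $h$ be largest such that the trees of some central model can be partitioned into unboundedly many parts of rank at least $h$. Merge these parts into unboundedly many unbounded groups. By the choice of $h$, some group has rank $h$. We keep only this group and call the resulting graph $H$. Let $N$ be the closure of its holonomy group. Shift so that the trees are labelled $1$ and all labels of $H$ lie in $N$. The holonomy group of each part is then dense in $N$.

Arrange the parts in pairs, discarding one part if necessary. In each pair, subdivide one edge between the two parts by a terminal, keeping the labels in $N$. The other edges of $H$ between different parts are called \emph{jumps}. Let $\Gamma$ act on the right cosets of $N$, and give each terminal the potential $N$. Thus a path between terminals is bad when its value is not in $N$.

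\begin{claim*}
A bounded set meets all bad paths.
\end{claim*}

Suppose not. By Theorem~\ref{thm:pap} there are $\kappa$ disjoint bad paths, where $\kappa$ is unbounded and at most a tenth of the number of pairs. Choose them to minimise the number of edges outside $H$, and then the number of jumps. A pair is \emph{used} if its terminal is an end of a chosen path. The paths avoid the unused pairs, since otherwise rerouting inside such a pair would discard a jump or an edge outside $H$. The \emph{core} of a chosen path is its subpath from the first to the last edge outside $H$. The two remaining subpaths are its \emph{tails}.

To each of the $4\kappa$ parts $P$ in used pairs assign a part $P'$, with all the parts $P'$ in different unused pairs. Take a jump from $P'$ to $P$, continue through $P$ towards its terminal, and stop at the first vertex $x$ on a chosen path. Call this the \emph{route} of $P$. The vertex $x$ is not internal to a core, since rerouting would then save an edge outside $H$. So $x$ lies on a tail. This tail has at most one jump between its terminal and $x$, or we could replace that segment by a path starting in the pair of $P'$. Hence at most three routes end on any one tail.

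Extend each route along its tail to the core, and regard each $P'$ as a single vertex. We have $4\kappa$ paths, and each vertex lies on at most three of them. By Menger's theorem, their union contains at least $4\kappa/3$ disjoint paths from ends of cores to distinct parts $P'$. So at least $\kappa/3$ cores have both ends linked in this way. We obtain unboundedly many disjoint paths, with values outside $N$, which join disjoint pairs of unused parts and avoid the unused parts internally. Absorb the interior of each such path into a tree at one of its ends, and merge the two parts that it joins. This gives unboundedly many parts of rank greater than $h$, a contradiction. The claim is proved.

Let $X$ be a bounded set of original vertices meeting all bad paths. The block of $G-X$ given by centrality contains two terminals, and every path between them has value in $N$. By Lemma~\ref{lem:st}, its holonomy group lies in $N$. It contains an allowed cycle, so $N\cap\Lambda\ne\emptyset$.

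Contract the trees, so that each part becomes $2$-connected. Join $r_0$ parts cyclically by edges, entering and leaving each part at different vertices. By Lemmas~\ref{lem:st} and~\ref{lem:switch}, the cycles obtained by varying the paths inside these parts have a set of values dense in $N$. By~\eqref{eq:dense} one of them is allowed, and it extends through the trees to a cycle of $G$ with the same value. Disjoint sets of parts give disjoint cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
If $\Lambda$ omits at most $\omega$ elements, then so does each of its translates, and basic subsets of $\Gamma$ have size at most $\omega$. By Lemma~\ref{lem:examples}, the products of $m$ such constraints satisfy~\ref{N1} for $r=1$. Suppose that the theorem fails for some $k$. Then we have a graph $G$ with unbounded connectivity, no bounded hitting set, and no $k$ disjoint allowed cycles. By Mader's theorem~\cite{Mader}, $G$ contains a model. It is central because $G-X$ is $2$-connected for every bounded $X$. This contradicts Lemma~\ref{lem:clique}.
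\end{proof}

\section{A counterexample and its skeleton}\label{sec:skeleton}

From here to the end of Section~\ref{sec:main}, we suppose that Theorem~\ref{thm:main} fails for some Noetherian class. Let $k\ge2$ be least such that no value $f(k)$ works. We obtain a labelled graph $G$ with no half-integral packing of $k$ allowed cycles, in which the minimum size $\tau$ of a hitting set is unbounded.

We begin with the usual tangle argument~\cite{Reed,GHKKO}. Choose an unbounded $\theta$ with $3\theta+2f(k-1)<\tau$, and let $(U,V)$ be a separation of order less than $\theta$. One of $G-U$ and $G-V$, say $G-U$, has no hitting set of size $f(k-1)$. It then has a half-integral packing of $k-1$ allowed cycles, so $G[U]$ has no allowed cycle. Thus
\begin{equation}\label{eq:side}
\text{exactly one side of each separation of order less than $\theta$ contains an allowed cycle.}
\end{equation}
Call the other side \emph{small}. Three small sides cannot cover $G$, because some allowed cycle avoids all three separators. So we have a tangle of order $\theta$, and it dominates a wall of unbounded order. By~\eqref{eq:side}, for each bounded $X$ exactly one block of $G-X$ contains an allowed cycle. We call it the \emph{big block} of $G-X$. It contains all but boundedly many branch vertices of the wall.

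If outcome~(i) of Theorem~\ref{thm:structure} held for all bounded $p$, then overspill would give a central model, contrary to Lemma~\ref{lem:clique}. So outcome~(ii) holds with bounded $\mu$ and unbounded $r$. Delete the $\mu$ vertices and replace $G$ by the big block of what remains. Now $G$ is $2$-connected, it still satisfies~\eqref{eq:side} for separations of bounded order, and it has a decomposition in a surface $\Sigma$. By splitting cells as in~\cite[Lemma~3]{DKMW}, we may assume the following.
\begin{itemize}
\item Every cell has two or three nodes, and any two are joined in the cell by a path with no other node.
\item If a cell has nodes $u$, $v$, $w$, in any order, then it contains such paths from $u$ to $v$ and from $v$ to $w$ which meet only in $v$.
\end{itemize}

The \emph{skeleton} $J$ is the following graph on the nodes, embedded in $\Sigma$. For each cell we draw, inside its disc, an edge between every two of its nodes. The \emph{values} of this edge are the values of the paths in the cell that join its ends and contain no other node. When computing holonomy or applying the results of Section~\ref{sec:prelim}, we treat such an edge as a set of parallel edges, one for each value. For each vortex we draw an unlabelled cycle through its nodes, called a \emph{rim}, which bounds a \emph{vortex face}. Since $G$ is $2$-connected, so is $J$.

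A path or cycle of $J$ with no rim edge, other than the triangle of a cell, \emph{lifts} to a path or cycle of $G$ through the same nodes and cells. Disjoint paths have disjoint lifts. Conversely, a path of $G$ between nodes has a \emph{shadow}, which is a walk in $J$. To form it, replace each passage through a cell by the corresponding edge, and each passage through a vortex from $w_a$ to $w_b$ by the subpath of $w_1\dots w_n$ between these nodes.

For a node $v$, let $X(v)$ consist of $v$ and, for each vortex in which $v=w_i$, the sets $X_{i-1}\cap X_i$ and $X_i\cap X_{i+1}$. There is a bounded $c$ with $\abs{X(v)}\le c$ for all $v$. Put $X(Y)=\bigcup_{v\in Y}X(v)$. Then
\begin{equation}\label{eq:shadow}
\text{the shadow of a path avoiding $X(Y)$ avoids $Y$.}
\end{equation}

A wall in $J$ is \emph{central} if it has unbounded order, its bricks form a disc containing no vortex face or rim edge, and for each bounded $X$ all but boundedly many of its branch vertices lie in the big block of $G-X$. The flat subwall from Theorem~\ref{thm:structure} yields a central wall: take shadows, use two edges of the triangle for a branch vertex inside a cell, and discard the outermost rows and columns. Any unbounded wall drawn in such a disc, with its branch vertices among those of a central wall, is also central.

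The \emph{radial graph} of an embedded graph joins each face to the vertices incident with it. All \emph{distances} are measured in a radial graph. A \emph{link} is a shortest path of the radial graph between two given sets, and a \emph{ball} is a ball of bounded radius. Let $H\subseteq J$ contain a central wall $W$, and let $U$ be a union of boundedly many balls. Exactly one block of $H-U$ contains an unbounded subwall of $W$, and we call it the \emph{main block}.

\section{Frames}\label{sec:frames}

Let $W$ be a central wall. A \emph{base} in $W$ consists of the following objects.
\begin{itemize}
\item An open disc $\Delta$, bounded by the perimeter of a subwall formed by unboundedly many consecutive rows and columns.
\item Unboundedly many disjoint cycles of $W$ around $\Delta$, called \emph{rings}, at unbounded distance from the perimeter of $W$.
\item An unbounded set $A$ of branch vertices on the top row of the subwall, with unboundedly many columns between any two of them, and between them and the sides.
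\item The \emph{spokes}, which run from the nodes of $A$ down their columns to a path $O$ in the middle row of the subwall. The path $O$ ends at the outermost spokes.
\end{itemize}
For $H\subseteq J$, let $H^\circ$ be the part of $H$ drawn outside $\Delta$. A set of nodes is \emph{sparse} if it meets only boundedly many rings, and only boundedly many columns between $\Delta$ and the outermost ring. A union of boundedly many balls is sparse.

\begin{lemma}\label{lem:block}
Let $H\subseteq J$ contain $W$, and let $H$ be labelled by any group. Suppose that the nodes of $A$ have a common potential, which is fixed by all labels in the disc of $W$. Let $U$ be a sparse set meeting all bad $A$-paths in $H^\circ$. Then some ring $Z$ avoids $U$ and surrounds unboundedly many rings, and the following holds. If $U'$ is the part of $U$ outside $Z$, then the holonomy group, at a node of $Z$, of the block of $H-U'$ containing $Z$ fixes the potential.
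\end{lemma}

\begin{proof}
Choose such a ring $Z$, and two nodes of $A$ joined to nodes $s,t$ of $Z$ by disjoint columns avoiding $U$. The part of the block on or outside $Z$ is $2$-connected. Each path in it from $s$ to $t$ extends to an $A$-path avoiding $U$, so its value fixes the potential. By Lemma~\ref{lem:st}, so does the holonomy group of this part. The remaining edges of the block lie in the disc of $W$.
\end{proof}

Let $S\subseteq\Sigma$ be a connected compact surface with boundedly many boundary components, which contains the disc of $W$. Let $H\subseteq J$ be drawn in $S$ and contain $W$. When convenient we enlarge $S$ and shrink $\Delta$ slightly, so that $H$ avoids the boundary of $S$ and the $A$-paths of $H^\circ$, extended along spokes, are proper arcs of $S\setminus\Delta$. Two disjoint arcs are \emph{parallel} if they bound a disc together with two segments of the boundary. Disjoint arcs that do not cut off a disc fall into boundedly many classes of parallel arcs.

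A \emph{bundle} is an unbounded set of disjoint parallel $A$-paths in $H^\circ$. Its \emph{band} is the disc between its outermost paths. A \emph{frame} $F$ is the union of the closure of $\Delta$ and boundedly many disjoint bands. The surface \emph{filled} by a connected graph in $S$ is a regular neighbourhood of the graph, together with the components of its complement in $S$ that are discs.

\begin{lemma}\label{lem:frame}
There are a frame $F$ and a bounded set $Y$ with the following property. Let $B$ be the main block of $H-Y$, and let $S'$ be the surface filled by $B$. Then $B$ contains the bundles of $F$, we have $F\subseteq S'$, and each component of $S'\setminus F$ is a disc or a collar of a boundary component of $S'$.
\end{lemma}

\begin{proof}
Label $H$ by $\pi_1(S)$, with trivial labels in the disc of $W$. Start with no bundles. Given a frame $F$, let $\Pi$ be the image of $\pi_1(F)$ in $\pi_1(S)$. Let $\pi_1(S)$ act on the right cosets of $\Pi$, and give each node of $A$ the potential $\Pi$.

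Suppose that $H^\circ$ has unboundedly many disjoint bad paths. Apply Lemma~\ref{lem:separate} with an unbounded $\kappa$ much smaller than the sizes of the bundles. Each bundle has an unbounded run of consecutive paths avoiding the new paths, and we replace it by this run. Unboundedly many new paths are parallel, and they form a new bundle. They are not parallel to an old bundle and do not cut off a disc, because their classes are outside $\Pi$. So the bands remain disjoint, and this step can be repeated only boundedly often.

When it stops, Theorem~\ref{thm:pap} gives a bounded set $Y$ meeting all bad paths. Thin the bundles so that they and their spokes avoid $Y$. Then they lie in $B$. The disc $\Delta$ and the bands lie in discs bounded by cycles of $B$, so $F\subseteq S'$. By Lemma~\ref{lem:block}, the image of $\pi_1(S')$ is $\Pi$. Let $\hat F$ be obtained from $F$ by adding the components of $S\setminus F$ that are discs. Both $\hat F$ and $S'$ are $\pi_1$-injective in $S$, so the inclusion of $\hat F$ in $S'$ induces an isomorphism of fundamental groups. Hence $S'\setminus\hat F$ consists of collars.
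\end{proof}

Every drawing in $F$ of a bounded graph of maximum degree three is isotopic in $F$ to a subdivision in $H$ whose vertices of degree three are branch vertices of $W$. To see this, move the vertices into $\Delta$ and let the edges follow paths of a bundle whenever they cross its band. What remains is a bounded plane graph, which we route from the spokes through the wall in $\Delta$.

\section{Flattening the labelling}\label{sec:flat}

The \emph{rank} of a brick of a central wall is the rank of the part of $J$ drawn in the closed brick. Let $h$ be largest such that some central wall has only bricks of rank at least $h$. In this wall, choose unboundedly many rows and columns with unbounded gaps between them. They form a central wall, so one of its bricks has rank $h$. Let $W$ be an unbounded subwall of the first wall inside that brick, and let $N$ be the closure of the holonomy group of its disc. After shifting,
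\begin{equation}\label{eq:rich}
\text{all values in the disc of $W$ lie in $N$, and each brick of $W$ has holonomy group dense in $N$.}
\end{equation}
Let $M$ be the normaliser of $N$ in $\Gamma$. This section proves the following key lemma.

\begin{lemma}\label{lem:flat}
There are a bounded set of faces of $J$, called \emph{centres}, and a bounded $\rho\ge1$ with the following properties. The centres include the vortex faces and all faces that are not discs. Let $\cY$ be the set of nodes within distance $\rho$ of a centre. After shifting,
\begin{enumerate}[label=(\roman*)]
\item all values in the main block of $J-\cY$ lie in $M$,
\item each face of $J$ whose boundary lies in this block has all values of its boundary walk in $N$, and
\item this block contains an unbounded subwall of $W$ that satisfies~\eqref{eq:rich}.
\end{enumerate}
\end{lemma}

Fix a base in $W$. Let $J^-$ be obtained from $J$ by deleting everything in $\Delta$ that is not in $W$, so that the bricks in $\Delta$ become faces. In the rest of this section, distances and balls refer to $J^-$. The nodes of $A$ are at pairwise unbounded distance, and $O$ is at unbounded distance from $J^\circ$.

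We first prove a version of Theorem~\ref{thm:pap} for paths that are far apart. It is in the spirit of the coarse Menger theorems in~\cite{BPP,LiuCoarse}.

\begin{lemma}\label{lem:coarse}
Let $H$ be a labelled subgraph of $J^\circ$, with terminals that include $A\cap V(H)$ and with potentials such that every bad path has an end in $A$. Then boundedly many balls meet all bad paths, or there are unboundedly many bad paths at pairwise unbounded distance.
\end{lemma}

\begin{proof}
Suppose that neither outcome holds. By overspill, there is a bounded $n$ such that no $n$ bad paths are at pairwise distance greater than $n$. We orient bad paths to start in $A$. The union $J^+$ of $J^-$ and its radial graph embeds in $\Sigma$. So there is a bounded $t$ such that $J^+$ has neither a $K_t$ minor nor a $K_{3,t}$ minor.

\begin{claim}\label{cl:cluster}
Among unboundedly many disjoint bad paths, unboundedly many meet one ball of radius~$2n$.
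\end{claim}

Otherwise there is a bounded $b$ such that each ball of radius $2n$ meets at most $b$ of the paths. By Ramsey's theorem, there are arbitrarily large subfamilies whose members are at pairwise distance at most $n$. Join every two members of such a subfamily by a link. Each link is within distance $n$ of at most $b$ members. If the subfamily is large enough, then a random choice gives $t$ members such that no link between two of them is within distance $n$ of a third. These links are disjoint from each other and from the other chosen members, so we obtain a $K_t$ minor. This proves the claim.

\begin{claim}\label{cl:two}
Let each of $Z_1$ and $Z_2$ be a vertex of $J^+$ or a path in $H$. Let $r_1$ and $r_2$ be bounded, and suppose that the $r_1$-neighbourhood of $Z_1$ is disjoint from the $r_2$-neighbourhood of $Z_2$. Then there are only boundedly many disjoint paths in $H$ that start in $A$, meet both neighbourhoods, and avoid $Z_1\cup Z_2$ except possibly in their last node.
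\end{claim}

Suppose that there are unboundedly many. Both neighbourhoods then avoid $O$. Extend each path along its spoke, stopping just before $O$, and discard the at most two paths whose extensions meet $Z_1\cup Z_2$. Join each path to $Z_1$ and to $Z_2$ by links. Each link meets boundedly many paths, so we can select $t$ paths none of which meets a link of another. Together with $O$, and with $Z_1$ and $Z_2$ enlarged by the links, they give a $K_{3,t}$ minor. This proves the claim.

Put $R_j=4n(n+1-j)$ for $j\in[n]$, and write $B(x,R)$ for the ball of radius $R$ around $x$. We construct vertices $x_1,\dots,x_n$ of $J^+$ and unbounded families $\cH_1,\dots,\cH_n$ of disjoint bad paths. Every member of $\cH_i$ will meet $B(x_i,2n)$ and start outside $B(x_i,R_i)$. Its \emph{stem} is its maximal initial subpath avoiding $B(x_i,R_i)$. For $i<j$ we require that
\begin{enumerate}[label=(\alph*)]
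\item\label{it:later} the members of $\cH_j$ avoid $B(x_i,R_i)$ and the stems of the members of $\cH_i$, and
\item\label{it:earlier} the members of $\cH_i$ avoid $B(x_j,R_j)$.
\end{enumerate}

At step $j$, let $H_j$ be obtained from $H$ by deleting the balls $B(x_i,R_i)$ with $i<j$. The stems constructed so far are disjoint paths in $H_j$. By our assumption and Theorem~\ref{thm:pap}, $H_j$ has unboundedly many disjoint bad paths. By Lemma~\ref{lem:separate}, we can choose unboundedly many of them that avoid the stems of at least half of each earlier family. Discard the other members of those families. Claim~\ref{cl:cluster} gives $x_j$ and $\cH_j$, after we discard the at most one path starting in $B(x_j,R_j)$. Thus~\ref{it:later} holds. For $i<j$, the distance from $x_i$ to $x_j$ exceeds $R_i-2n\ge R_j+2n$. By Claim~\ref{cl:two}, only boundedly many members of $\cH_i$ meet $B(x_j,R_j)$, and discarding them gives~\ref{it:earlier}.

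Now let $i<j$ and $Q\in\cH_j$. Only boundedly many members of $\cH_i$ meet $Q$. Indeed, their initial subpaths up to $Q$ contain their stems and enter $B(x_i,R_i)$, so Claim~\ref{cl:two} applies with $Z_1=x_i$, $r_1=R_i$, $Z_2=Q$ and $r_2=0$. Only boundedly many other members come within distance $n$ of $Q$, by the same claim with $r_1=2n$ and $r_2=n$. We can therefore choose one path from each of $\cH_n,\dots,\cH_1$ in turn so that the chosen paths are at pairwise distance greater than $n$. This is a contradiction.
\end{proof}

For a path $P$ in $J^\circ$ and an odd $s$, let $D_s(P)$ be the union of the closed faces of $J^-$ within distance $s$ of $P$. Its interior is connected.

\begin{lemma}\label{lem:enrich}
There is no unbounded family of paths $P$ in $J^\circ$, starting in $A$ and at pairwise unbounded distance, such that each $D_1(P)$ contains a connected subgraph of $J$ without rim edges whose rank is greater than $h$.
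\end{lemma}

\begin{proof}
Suppose that there is such a family. A node on a spoke which is at bounded distance from $J^\circ$ is also at bounded distance from the top of that spoke, because the bricks in $\Delta$ are faces. So each path is at unbounded distance from the spokes of the others. Choose an unbounded odd $t$ much smaller than these distances, than the distances between the paths, and than the distance from $J^\circ$ to $O$.

Let $E(P)$ be the complement of the component of $\Sigma\setminus D_t(P)$ containing $O$. The sets $E(P)$ are connected and disjoint, and each is joined to $O$ by a spoke avoiding the others. If a regular neighbourhood of $E(P)$ is not a disc, then it contains a non-separating simple closed curve, since its complement is connected. This happens for only boundedly many $P$. Otherwise many of these disjoint curves would be homotopic, and two of them would separate a third from $O$. Discard these paths, and also the boundedly many for which $E(P)$ meets a closed vortex face.

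For each remaining $P$ and each odd $s\le t$, filling in the holes of $D_s(P)$ inside $E(P)$ gives a disc bounded by a cycle $Z_s(P)$ of $J$. These cycles are disjoint and nested. Let $D(P)$ be the disc bounded by $Z_1(P)$.

Fix a bounded $n$, and keep as many paths as there are bricks in a wall of order $n$. Obtain $S$ from $\Sigma$ by puncturing each vortex face and each disc $D(P)$. Obtain $H$ from $J$ by deleting the rim edges and everything in the interiors of the discs $D(P)$. Apply Lemma~\ref{lem:frame} to $S$ and $H$, with a base in an unbounded subwall near $O$ which avoids all the sets $E(P)$. Let $F$, $Y$, $B$ and $S'$ be the result.

For large bounded $s$, the cycle $Z_s(P)$ avoids $Y$. It crosses more than $\abs Y+2$ columns close to the spoke of $P$, and these columns join it to the deep part of the wall in $\Delta$. So $Z_s(P)\subseteq B$. Hence the component of $\Sigma\setminus S'$ containing the puncture in $D(P)$ is a disc with no other puncture. By Lemma~\ref{lem:frame}, the same is true of the corresponding component of $\Sigma\setminus F$.

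The union of $F$ and these components is a connected surface. So we can draw a wall of order $n$ in $F$ whose bricks form a disc in this surface, with one of the components in each brick. Realise this drawing in $H$ as at the end of Section~\ref{sec:frames}. The resulting wall has its branch vertices among those of $W$, and its disc contains no vortex face. Each of its bricks contains some $D(P)$, and therefore has rank greater than $h$. As $n$ was arbitrary, overspill gives a central wall that contradicts the choice of $h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Let $H$ be $J$ without its rim edges. Let $\Gamma$ act on its subgroups by conjugation, and give each node of $A$ the potential $N$. An $A$-path $P$ is then bad if it has a value $g\notin M$. In this case $D_1(P)$ contains $P$ and a brick of $W$ at each of its ends. By~\eqref{eq:rich}, the closure of the holonomy group of their union contains $N$ and $gNg^{-1}$. These closed groups are distinct and have equal rank, so the union has rank greater than $h$.

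By Lemmas~\ref{lem:coarse} and~\ref{lem:enrich}, boundedly many balls meet all bad paths in $H^\circ$. Take a ring $Z$ as in Lemma~\ref{lem:block}. Delete from $H$ those balls that lie outside $Z$, and let $B_1$ be the main block. Its holonomy group lies in $M$. Shift at nodes outside $Z$ so that all values in $B_1$ lie in $M$.

Call a face of $J$ \emph{defective} if it is a disc, its boundary lies in $B_1$, and its boundary walk has a value outside $N$. Such faces lie outside $Z$. Let $T$ be the set of nodes on defective faces. In $B_1^\circ$, give the nodes of $A$ one potential and those of $T$ another, with the trivial action. The bad paths are now the paths $P$ from $A$ to $T$ with no internal terminal. For such a path, $D_1(P)$ contains $P$, a brick of $W$ and a defective face. Their union has rank greater than $h$, since the values of $P$ normalise $N$. So again boundedly many balls meet all bad paths.

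Choose a ring $Z'$ inside $Z$ which avoids the new balls and surrounds unboundedly many rings. It is joined to $A$ by a column avoiding these balls. Hence, once the new balls outside $Z'$ are deleted from $B_1$, no node of $T$ lies in the component containing $Z'$.

All the deleted balls lie outside a ring, so they are also balls of $J$. Choose the centres and $\rho$ so that $\cY$ covers them, and include among the centres the vortex faces and the boundedly many faces that are not discs. Then~(i) and~(ii) hold, and the wall in $\Delta$ satisfies~(iii).
\end{proof}

\section{Linked vortices}\label{sec:vortices}

We next surround the centres and vortices by cycles, so that the graph inside each cycle has a linked path-decomposition. The idea of linking a vortex by borrowing paths from the surface is from~\cite{DKMW}. We replace $W$ by the subwall in Lemma~\ref{lem:flat}(iii).

\begin{lemma}\label{lem:linked}
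There are a bounded set $X_0\subseteq V(G)$ and a connected surface $S\subseteq\Sigma$, bounded by boundedly many disjoint cycles of $J$, with the following properties. The part $J_S$ of $J$ drawn in $S$ is $2$-connected and avoids $\cY$, and $S$ contains no centre and contains the disc of an unbounded subwall of $W$. For each boundary cycle $Q=w_0w_1\dots w_n$, where $w_0=w_n$, there is a subgraph $G_Q$ of $G$ which is the union of edge-disjoint \emph{bags} $H_1,\dots,H_n$, and there are \emph{cuts} $U_0,\dots,U_n$, such that:
\begin{enumerate}[label=(\roman*)]
\item the big block of $G-X_0$ lies in the union of the disjoint graphs $G_Q$ and of other cells, all of whose edges in $J$ belong to $J_S$, and $G_Q$ meets these cells only in nodes of $Q$;
\item $H_i$ contains $U_{i-1}\cup U_i$ and meets $V(J_S)$ exactly in $w_{i-1}$ and $w_i$, and $V(H_i\cap H_j)\subseteq U_i\cap U_{j-1}$ for $i<j$;
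\item $G_Q-V(Q)$ contains boundedly many disjoint paths, called \emph{tracks}, such that $U_i$ consists of $w_i$ and one vertex of each track, and the part of each track between $U_{i-1}$ and $U_i$ lies in $H_i$;
\item every lift of the edge $w_{i-1}w_i$ avoids the tracks, and its interior meets no bag other than~$H_i$.
\end{enumerate}
Here $U_0$ and $U_n$ are regarded as two disjoint copies of one subset of $X_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: nested cycles.}
For a bounded set $Y$ of nodes, let $B_Y$ be the main block of $J-Y$. A face of $B_Y$ is \emph{ordinary} if it is a face of $J$ and not a centre. As $J$ is $2$-connected, every other face contains a centre or a node of $Y$. Replace each such face by discs, one for each of its boundary walks, and call these discs \emph{holes}. We obtain a cellular embedding of $B_Y$ in a closed surface $\Sigma_Y$, with boundedly many holes. Choose $Y$ to minimise the Euler genus of $\Sigma_Y$, and then the number of holes. In the rest of the proof, distances refer to this embedding. Replace $W$ by an unbounded subwall at unbounded distance from the holes.

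Take a walk of bounded length in the radial graph, starting at a hole $\varphi$, and add its nodes to $Y$. By minimality, the new main block is still cellularly embedded in $\Sigma_Y$, and its face containing $\varphi$ contains no other hole. So the walk lies in a disc avoiding $W$ and the other holes. In particular, the holes are at pairwise unbounded distance. The closed walks in a ball around $\varphi$ are generated by closed walks of bounded length, as a breadth-first search tree shows. Hence every such ball also lies in a disc avoiding $W$ and the other holes.

For each bounded $t\ge1$, the closed faces within distance $2t-2$ of $\varphi$ therefore fill in to a disc bounded by a cycle $Z_t(\varphi)$. The nodes of this cycle are at distance $2t-1$ from $\varphi$. These cycles are disjoint and nested, and the discs for different holes are disjoint. Each node of $\cY$ in $B_Y$ lies on or inside some $Z_\rho(\varphi)$.

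\emph{Step 2: locating the big block.}
Each component of a rim minus $Y$ meets $B_Y$ in a connected subgraph. So the rims meet $B_Y$ in boundedly many paths and cycles, each on the boundary of one hole. Let $Y^+$ consist of $Y$ and the ends of these paths. Let $G^*$ be the big block of $G-X(Y^+)$, which contains many nodes of $W$.

Every node $u$ of $G^*$ lies in $B_Y$. Otherwise, by~\eqref{eq:shadow}, $u$ is joined to $B_Y$ in $J-Y$ and is separated from it there by a node $v$. The shadow of a path in $G^*$ from $u$ to $W$ cannot enter $B_Y$ along a rim edge, since then $v\in Y^+$. So every such path contains $v$, contrary to the $2$-connectivity of $G^*$.

It follows that each bridge of the set of nodes in $G^*$ either lies in a cell with an edge in $B_Y$, or lies in a vortex and has all its attachments on the boundary of one hole. We assign bridges of the second kind to that hole.

\emph{Step 3: the tracks.}
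Fix a hole $\varphi$, write $Z_t$ for $Z_t(\varphi)$, and put $q=c\rho+2$. Take a link from a node $z$ of $Z_{\rho+q}$ to $\varphi$. We may choose it to avoid the triangular faces of cells, by passing on the other side of the relevant edge. It meets each $Z_t$ with $t\le\rho+q$ in one node $z_t$. We slit the disc along this link. That is, we delete $X(z_t)$ for $t\le\rho$, and we split each of the other $q$ nodes $z_t$ into a left and a right copy.

Consider cycles $Q$ of $B_Y$ through $z$ which surround $Z_\rho$ without meeting it, lie in the closed disc bounded by $Z_{\rho+q}$, and meet the link only in $z$. Each is a path from the left copy of $z$ to the right copy. Let $G_Q$ consist of the nodes of $Q$, the cells with an edge of $B_Y$ strictly inside $Q$, and the bridges assigned to $\varphi$, with $X(Y^+)$ and the deleted vertices removed. Call $Q$ \emph{admissible} if $G_Q-V(Q)$ contains $q-1$ disjoint paths from the other left copies to the other right copies. The cycle $Z_{\rho+q}$ is admissible, as the lifts of $Z_{\rho+1},\dots,Z_{\rho+q-1}$ show. Choose an admissible $Q=w_0\dots w_n$ bounding a minimal disc, and let the $q-1$ paths be the tracks. Let $G_Q^+$ be $G_Q$ together with the edges of $Q$.

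We claim that for $0<i<n$, the graph $G_Q^+-w_i$ has no $q$ disjoint paths from the left copies to the right copies. Suppose that it has, and let $P$ be the path starting at the left copy of $z$. Assume first that $P$ meets $Z_\rho$, and let $u$ be its first node there. The shadow of $P$ up to $u$, followed by a link from $u$ to $\varphi$, separates the other left copies from all right copies in the slit disc. So the shadows of the other $q-1$ paths meet this link, which has $\rho$ nodes. By~\eqref{eq:shadow}, we get $q-1\le c\rho$, a contradiction. Hence $P$ avoids $Z_\rho$. The other paths then stay on the inner side of its shadow $Q'$, so $Q'$ ends at the right copy of $z$. Thus $Q'$ is admissible and bounds a smaller disc than $Q$. This proves the claim.

By Menger's theorem, each $w_i$ lies in a set of $q$ vertices separating the left copies from the right copies in $G_Q^+$. Such a set has exactly one vertex on $Q$ and one on each track. Given two such sets, the leftmost of their vertices on each of these $q$ paths form another. Let $U_i$ be the leftmost such set containing $w_i$, and let $U_0$ and $U_n$ be the sets of left and right copies. These sets define nested separations, which divide $G_Q$ into bags satisfying~(ii) and~(iii).

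A cell with an edge on $Q$ has at most one node off $Q$, so no track enters its interior. The interior of a lift of $w_{i-1}w_i$ therefore avoids all cuts, which gives~(iv).

Do this for every hole. Let $S$ be $\Sigma_Y$ minus the open discs bounded by the cycles $Q$. It consists of ordinary faces, so it is also a subsurface of $\Sigma$. Let $X_0$ consist of $X(Y^+)$ and all the sets $X(z_t)$. Then~(i) follows from Step~2, and the assertions about $J_S$ follow from Step~1 and the $2$-connectivity of $B_Y$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We now find a half-integral packing of $k$ allowed cycles in $G$, which will be the desired contradiction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the objects given by Lemma~\ref{lem:linked}, and replace $W$ by an unbounded subwall in the interior of $S$. The graph $J_S$ lies in the main block of $J-\cY$. By Lemma~\ref{lem:flat}, every walk in $J_S$ therefore has a well-defined value in $M/N$, and
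\begin{equation}\label{eq:homotopy}
\text{walks in $J_S$ that are homotopic in $S$ have the same value in $M/N$.}
\end{equation}
For each boundary cycle $Q$, shift at its nodes by elements of $M$ so that all values on the path $Q-w_0$ lie in $N$. Shift along the tracks so that their edges are labelled $1$. Neither change affects~\eqref{eq:rich} or~\eqref{eq:homotopy}.

Fix a base in $W$, and apply Lemma~\ref{lem:frame} to $S$ and $J_S$. Let $F$, $Y_1$, $B$ and $S'$ be the resulting frame, bounded set, block and surface.

\medskip\noindent\textbf{Transitions and intervals.}
A bag $H_i$ has a \emph{left port} and a \emph{right port} for each track, at the vertices of that track in $U_{i-1}$ and $U_i$. It also has two \emph{outer ports}, at $w_{i-1}$ and $w_i$. A \emph{transition} in $H_i$ is a sequence of disjoint oriented paths in $H_i$, together with an injective assignment of their ends to ports at the same vertices. Trivial paths are permitted and have two ends, and the sequence may be empty. The \emph{type} of a transition is its sequence of pairs of ports, and its \emph{value} is the tuple of the values of its paths. There are boundedly many types.

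An \emph{interval} $I$ is a non-trivial subpath of $w_0\dots w_n$, and its bags are those indexed by its edges. Its \emph{width} is the maximum number of disjoint paths from $I$ to $A$ in $J_S^\circ$. A track \emph{moves} in $I$ if it has an edge in a bag of $I$. The \emph{transitions of $I$} are the transitions in its bags that avoid all tracks not moving in $I$. For each type $\sigma$, let $V(I,\sigma)$ be the closure of the set of values of the transitions of $I$ of type $\sigma$.

A subinterval $I'$ of $I$ is \emph{$s$-full} if it has width at least $s$, the same tracks move in $I'$ as in $I$, and $V(I',\sigma)=V(I,\sigma)$ for all $\sigma$. We call $I$ \emph{homogeneous} if, for some unbounded $s$, it has $s$ edge-disjoint $s$-full subintervals.

\begin{claim}\label{cl:partition}
Each boundary cycle is an edge-disjoint union of boundedly many intervals, each of which has bounded width or is homogeneous and contained in $B-w_0$.
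\end{claim}

Each component of $Q-Y_1$ meets $B$ in a connected subgraph, and its remaining pieces have bounded width. So it suffices to partition an interval $I\subseteq B-w_0$. We use induction on the number of moving tracks, and then on the sum of the ranks of the sets $V(I,\sigma)$.

If $I$ is not homogeneous, then by overspill there is a bounded $s$ for which it has no $s$ edge-disjoint $s$-full subintervals. Repeatedly cut off a shortest $s$-full initial subinterval, and remove the last edge from each piece cut off. This divides $I$ into boundedly many single edges and intervals that are not $s$-full. Each of the latter has bounded width, or has fewer moving tracks, or has the same moving tracks and a smaller sum of ranks. The claim follows by induction.

Fix these partitions. From now on, the homogeneous intervals are those contained in $B-w_0$ that occur in them, and we call the other intervals of the partitions \emph{narrow}.

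\begin{claim}\label{cl:cycle}
Some allowed cycle $C$ uses only bags of homogeneous intervals and cells represented by edges of $B$. It avoids the cuts at the ends of these intervals and lies in no single bag or cell.
\end{claim}

By Menger's theorem, a bounded set $Y_2$ separates the narrow intervals from $A$ in $J_S^\circ$. Let $X_1$ consist of $X_0\cup Y_1\cup Y_2$ and all cuts $U_i$ for which $w_i$ is in $Y_1\cup Y_2$ or is an end of an interval of a partition. Let $G'$ be the big block of $G-X_1$. A path in $G'$ between nodes of $J_S$ gives a walk in $J_S-(Y_1\cup Y_2)$, on replacing each passage through some $G_Q$ by a subpath of an interval.

The block $G'$ contains a node on a ring that is joined to $A$ in $J_S^\circ-Y_2$. A path in $G'$ from a bag of a narrow interval to this node would contradict the choice of $Y_2$. So $G'$ has no edge in such a bag. The homogeneous intervals lie in $B$, so a node separating part of $G'$ from $B$ in $J_S-Y_1$ would be a cutvertex of $G'$. Hence all nodes of $J_S$ in $G'$ lie in $B$. Let $C$ be an allowed cycle in $G'$. The last assertion follows from~\eqref{eq:side}, and the claim is proved.

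\medskip\noindent\textbf{Joining the intervals to the frame.}
Choose an unbounded $s$ that witnesses the homogeneity of all homogeneous intervals, and call $s$-full subintervals \emph{full}. Choose an unbounded $\kappa$ much smaller than $s$ and than the sizes of the bundles.

In each homogeneous interval $I$ we choose $\kappa$ successive \emph{groups} of bags, each of bounded size. For every type $\sigma$, each group is to contain transitions of $I$ whose values are dense in $V(I,\sigma)$. We also require three edge-disjoint full subintervals before the first chosen bag, after the last, and between any two. This is possible: as long as the values collected so far are not dense, any later full subinterval supplies a transition that raises their rank.

Let $T$ be the set of outer ports of the chosen bags. Delete from $J_S^\circ$ the set $Y_1$ and the edges $w_{i-1}w_i$ that index chosen bags. Starting from each node of $T$, follow its interval away from its bag through one full subinterval. These $\abs T$ paths are disjoint, so any set of fewer than $\abs T$ nodes misses one of them. That path has width at least $s>2\abs T+\abs{Y_1}$, so it remains connected to $A$ when the set is deleted. By Menger's theorem, the remaining graph contains $\abs T$ disjoint paths from $T$ to $A$. We call them \emph{legs}.

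Discard the paths of the bundles that meet $T$. Apply Lemma~\ref{lem:separate}, with one potential on $T$, another on $A$, and the trivial action. We may then assume that the legs meet at most $2\abs T$ paths of the bundles. Replace each bundle by an unbounded run of consecutive paths avoiding the legs. This changes $F$ only by an isotopy. We may also assume that the legs and their spokes avoid $Y_1$, so that they lie in $B$.

Each homogeneous interval runs alongside the boundary of $S'$, and we extend the legs slightly to that boundary. They are then disjoint arcs of $S'\setminus\Delta$, so they fall into boundedly many parallel classes. For each $I$, keep only an unbounded run of consecutive groups whose legs are parallel. These legs span a band from $I$ to $\Delta$. Let $F^+$ be the union of $F$ and these bands, which are disjoint from each other and from the bands of $F$. By Lemma~\ref{lem:frame}, each component of $S'\setminus F^+$ is an interior disc, a disc meeting the boundary of $S'$ in one arc, or a collar.

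By~\eqref{eq:homotopy} and our shifting, all paths in one band have the same value in $M/N$ when oriented alike. Fix a representative in $M$ for each band. Fix also a bounded dense subset $N_0$ of $N$, and a bounded dense subset $V_0(I,\sigma)$ of each $V(I,\sigma)$.

\medskip\noindent\textbf{Patterns.}
A \emph{letter} of $I$ is a type $\sigma$ together with a tuple in $V_0(I,\sigma)$. A \emph{pattern} consists of the following data.
\begin{itemize}
\item For each homogeneous interval $I$, a sequence of letters of $I$. The first uses no left port and the last uses no right port. Each letter uses the right ports of exactly those tracks whose left ports are used by the next letter.
\item Parallel \emph{strands} through the bands of $F^+$. The band of $I$ has one strand for each outer port used by its sequence of letters, in the same order. The other bands have any number of strands.
\item Disjoint \emph{chords} in $\Delta$ which pair up the ends of the strands, each labelled by an element of $N_0$.
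\end{itemize}
We require that the chords, the strands and the pairs of ports of the letters join up into a single closed curve. This curve is given a direction and a starting point, and it must traverse the pairs of each letter in the direction and order given by its type. We also admit a single closed chord as a pattern.

The \emph{value} of a pattern is the product, along its curve, of the entries of the letters, the representatives of the bands or their inverses, and the labels of the chords. It is the value of a group word in boundedly many variables. These variables stand for the band representatives, the elements of $N_0$ and the entries of the tuples in the sets $V_0(I,\sigma)$. The types, the numbers of variables, and the way in which the bands are attached to $\Delta$ are the same for almost all indices. Hence the words of all patterns form one fixed set $\cW$.

\begin{claim}\label{cl:pattern}
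Some pattern of bounded size has its value in $\Lambda$.
\end{claim}

Take a traversal of $C$ with value in $\Lambda$. In each bag of a homogeneous interval $I$, the cycle $C$ defines a transition of $I$, as follows. A track is in use at a cut $U_i$ if exactly one of the two edges of $C$ at its vertex in $U_i$ lies in $H_1\cup\dots\cup H_i$. An outer port is in use if exactly one edge of $C$ at that node lies in the bag. The paths of the transition are the non-trivial components of $C$ in the bag, together with a trivial path for each vertex at which $C$ passes from an earlier to a later bag. Tracks that do not move in $I$ lie in its end cuts, so $C$ avoids them. As $\Lambda$ is closed under conjugation, we may start the traversal outside the interiors of these paths.

The rest of $C$ gives disjoint arcs in $B$ between outer ports, or a single closed curve in $B$. If $C$ passes from one bag to the next at a node $w_i$, we regard this as a short arc between the two outer ports at $w_i$. Extend the arcs to the boundary of $S'$. Slide their ends along each interval $I$, preserving their order, into the band of $I$. Then push the arcs off the components of $S'\setminus F^+$, and straighten them into strands and chords.

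By~\eqref{eq:homotopy}, and since values along $I$ lie in $N$, this changes the value of each arc only by an element of $N$. As $N$ is normal in $M$, we can record the difference as a label in $N$ on one chord of the arc. Label the other chords by $1$. We obtain a pattern with value in $\Lambda$, except that its letters have tuples in the sets $V(I,\sigma)$ and its chords have labels in $N$. By~\eqref{eq:dense}, we can replace these tuples and labels, one at a time, by members of $V_0(I,\sigma)$ and $N_0$ while keeping the value in $\Lambda$.

Thus some word in $\cW$ takes a value in $\Lambda$. By~\ref{N2}, so does a word in a fixed finite subset $\cW_0$. Choosing in advance one pattern for each word in $\cW_0$ proves the claim.

\medskip\noindent\textbf{Realising the pattern $k$ times.}
Fix a pattern as in Claim~\ref{cl:pattern}. We build $k$ copies of it. In each homogeneous interval, give each copy its own run of consecutive groups, with one group for each letter. By~\eqref{eq:dense}, we can replace the letters of a copy, one at a time, by transitions of the same types in their groups while keeping its value in $\Lambda$.

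Join the right ports of each transition to the left ports of the next along the tracks, whose values are $1$. Chosen bags meet only in tracks that do not move, and the transitions avoid those. So we obtain disjoint paths in the graphs $G_Q$, and different copies are disjoint there.

Realise the strands in the band of $I$ by the legs at the outer ports in use. Realise the other strands by paths of the bundles, in the correct order and using different paths for different copies. All these paths of $J_S$ are disjoint, and none uses an edge that indexes a chosen bag. By Lemma~\ref{lem:linked}(iv), their lifts meet the transitions and tracks only in the intended outer ports. The value of each lift differs from the representative of its band by an element of $N$. We compensate for this by changing the label of an adjacent chord within $N$.

It remains to realise the chords. Route each chord down the spoke at one end, along a row, and up the spoke at the other end. Use a different row for every chord of every copy, with the rows far apart, and put inner chords of a copy above its outer chords. A closed chord is routed along two rows and two spokes of its own. Each copy is now a cycle. Two copies meet only where a row of one crosses a spoke of the other, so no node or cell is used by three copies.

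Between two spokes there are unboundedly many columns. So along the row of each chord we can choose $r_0$ disjoint subwalls of order five, far from each other and from all other chords. Consider one of them. The cells inside its perimeter, together with a lift of the perimeter, form a $2$-connected subgraph of $G$, because $G$ is $2$-connected. By~\eqref{eq:rich}, its holonomy group at a node is dense in $N$. We may replace the part of the lifted chord between its first and last vertex in this subgraph by any path of the subgraph with the same ends.

By Lemmas~\ref{lem:st} and~\ref{lem:switch}, these choices give each chord a set of values that is dense in $N$. The choices for different chords are independent. By~\eqref{eq:dense}, we can make them one chord at a time so that each copy has its value in $\Lambda$. The $k$ copies form a half-integral packing of allowed cycles. This contradicts the choice of $G$ and completes the proof.
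\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the half-integral Erd\H{o}s-P\'osa theorem holds for every Noetherian class of constraints. Apart from Theorem~\ref{thm:connected}, we prove nothing about constraints outside such classes, so Question~2 of~\cite{GHKKO} is answered here for abelian and linear groups and not for all groups.

Our proof gives no explicit bound, since it uses a sequence of counterexamples and the basis theorem.

\begin{question}
For fixed $m$, $\omega$, $d$ and $D$, can the function in Theorem~\ref{thm:poly} be taken to be polynomial in $k$?
\end{question}

Theorem~\ref{thm:poly} and the main theorem of~\cite{GHKKO} are incomparable, since the length of a cycle is recorded by an undirected labelling. A common generalisation would follow from a positive answer to the next question.

\begin{question}
Does Theorem~\ref{thm:poly} remain true when the two orientations of each edge receive arbitrary, unrelated elements of the labelling groups?
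\end{question}

For finite forbidden sets, condition~\ref{N1} with $r=1$ holds in every group. We needed $r>1$ only for the transitions in the vortices.

\begin{question}
Is Theorem~\ref{thm:main} true for every class that satisfies~\ref{N2} and the case $r=1$ of~\ref{N1}?
\end{question}

\begin{thebibliography}{99}

\bibitem{BMR} G.~Baumslag, A.~Myasnikov, and V.~Remeslennikov. Algebraic geometry over groups I. Algebraic sets and ideal theory. \emph{J. Algebra}, 219:16--79, 1999.

\bibitem{BPP} V.~Bla\v{z}ej, M.~Pilipczuk, and E.~Protopapas. A coarse Menger's theorem for planar and bounded genus graphs. arXiv:2605.11112, 2026.

\bibitem{Chekan} V.~Chekan, C.~Geniet, M.~Hatzel, M.~Pilipczuk, M.~Soko{\l}owski, M.~T. Seweryn, and M.~Witkowski. Half-integral Erd\H{o}s-P\'osa property for non-null $S$--$T$ paths. arXiv:2408.16344, 2024.

\bibitem{CGGGLS} M.~Chudnovsky, J.~Geelen, B.~Gerards, L.~Goddyn, M.~Lohman, and P.~Seymour. Packing non-zero $A$-paths in group-labelled graphs. \emph{Combinatorica}, 26:521--532, 2006.

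\bibitem{DKMW} R.~Diestel, K.~Kawarabayashi, T.~M\"uller, and P.~Wollan. On the excluded minor structure theorem for graphs of large tree-width. \emph{J. Combin. Theory Ser. B}, 102:1189--1210, 2012. Numbering as in arXiv:0910.0946.

\bibitem{EP} P.~Erd\H{o}s and L.~P\'osa. On independent circuits contained in a graph. \emph{Canad. J. Math.}, 17:347--352, 1965.

\bibitem{GG} J.~Geelen and B.~Gerards. Excluding a group-labelled graph. \emph{J. Combin. Theory Ser. B}, 99:247--253, 2009.

\bibitem{GHKKO} J.~P. Gollin, K.~Hendrey, K.~Kawarabayashi, O.~Kwon, and S.~Oum. A unified half-integral Erd\H{o}s-P\'osa theorem for cycles in graphs labelled by multiple abelian groups. \emph{J. Lond. Math. Soc.}, 109:e12858, 2024. Numbering as in arXiv:2102.01986v1.

\bibitem{GHKOY} J.~P. Gollin, K.~Hendrey, O.~Kwon, S.~Oum, and Y.~Yoo. A unified Erd\H{o}s-P\'osa theorem for cycles in graphs labelled by multiple abelian groups. \emph{Math. Ann.}, 393:2507--2559, 2025.

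\bibitem{GH} D.~Groves and M.~Hull. Homomorphisms to acylindrically hyperbolic groups I: Equationally noetherian groups and families. \emph{Trans. Amer. Math. Soc.}, 372:7141--7190, 2019.

\bibitem{Guba} V.~S. Guba. Equivalence of infinite systems of equations in free groups and semigroups to finite subsystems. \emph{Mat. Zametki}, 40:321--324, 1986.

\bibitem{Huynh} T.~Huynh. The $k$-disjoint paths problem for group-labelled graphs. arXiv:2611.34307, 2026.

\bibitem{HJW} T.~Huynh, F.~Joos, and P.~Wollan. A unified Erd\H{o}s-P\'osa theorem for constrained cycles. \emph{Combinatorica}, 39:91--133, 2019.

\bibitem{KTW} K.~Kawarabayashi, R.~Thomas, and P.~Wollan. Quickly excluding a non-planar graph. arXiv:2010.12397, 2020.

\bibitem{KY} O.~Kwon and Y.~Yoo. Erd\H{o}s-P\'osa property of $A$-paths in unoriented group-labelled graphs. \emph{Combinatorica}, 46, Article~9, 2026.

\bibitem{LEC} A.~Lempel, S.~Even, and I.~Cederbaum. An algorithm for planarity testing of graphs. In \emph{Theory of Graphs (Rome, 1966)}, pages 215--232. Gordon and Breach, 1967.

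\bibitem{Liu} C.-H. Liu. Packing topological minors half-integrally. \emph{J. Lond. Math. Soc.}, 106:2193--2267, 2022.

\bibitem{LiuCoarse} C.-H. Liu. Coarse Menger property of quasi-minor excluded graphs and length spaces. arXiv:2605.10068, 2026.

\bibitem{LY} C.-H. Liu and Y.~Yoo. Disjoint paths problem with group-expressible constraints. In \emph{Proceedings of STOC 2025}, pages 1933--1943.

\bibitem{Mader} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.}, 174:265--268, 1967.

\bibitem{MMW} R.~McCarty, C.~McFarland, and P.~Wollan. The structure of group-labeled graphs forbidding an immersion. arXiv:2603.08820, 2026.

\bibitem{Pap} G.~Pap. Packing non-returning $A$-paths. \emph{Combinatorica}, 27:247--251, 2007.

\bibitem{PPTW} C.~Paul, E.~Protopapas, D.~M. Thilikos, and S.~Wiederrecht. The local structure theorem for graph minors with finite index. Preprint, 2025.

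\bibitem{Reed} B.~Reed. Mangoes and blueberries. \emph{Combinatorica}, 19:267--296, 1999.

\bibitem{GM9} N.~Robertson and P.~D. Seymour. Graph minors. IX. Disjoint crossed paths. \emph{J. Combin. Theory Ser. B}, 49:40--77, 1990.

\bibitem{GM16} N.~Robertson and P.~D. Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B}, 89:43--76, 2003.

\bibitem{RST} N.~Robertson, P.~Seymour, and R.~Thomas. Quickly excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 62:323--348, 1994.

\bibitem{Thomassen} C.~Thomassen. On the presence of disjoint subgraphs of a specified type. \emph{J. Graph Theory}, 12:101--111, 1988.

\end{thebibliography}
\end{document}
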